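# One-way quantum transport across a whole band with Aharonov-Bohm rings, and its speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a bundle of Aharonov-Bohm (AB) rings with graded fluxes transmits atoms forward along a lattice with unit probability at every energy of the band, while the backward transmission takes any prescribed value $T_\leftarrow>0$. A single dissipative ring is ideal at only one energy. We then prove that this performance costs time. Any passive linear device that achieves it delays an atom of energy $E$ by at least $\hbar t\ln(1/T_\leftarrow)/[\pi(4t^2-E^2)]$, where $t$ is the hopping rate of the lattice. The bound is independent of the size, couplings and reservoirs of the device, and the bundle attains it at every energy. We also find the exact minimal delay on any energy window at full forward transmission, and the exact trade-off among forward loss, backward leakage and delay over the whole band. In particular, no passive linear device is a perfect diode on any energy interval.

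---

Magnetic flux and loss together can make the transmission of a wave depend on its direction [1–3]. Gou *et al.* observed this effect for a Bose-Einstein condensate, using a three-site dissipative AB ring in a momentum lattice [4]. Chains of such rings have since displayed the non-Hermitian skin effect [5]. These ring designs are perfect only at isolated energies. Huang and Liu showed how to widen the resonance while keeping it perfect at its center [6]. A localized wave packet, however, occupies the whole band, which raises the question of how well any device can act on all of it.

Several general constraints on such devices are known. Causality limits time advances [7], ties phase to attenuation [8], and gives sum rules for scattering matrices [9]. Non-reciprocity does not lift the time-bandwidth limit of a cavity [10]. A lossless vertex with an energy-independent scattering matrix has equal transmission probabilities in both directions [11], and weak uniform loss turns unequal transit times into unequal transmissions [12]. To our knowledge, none of these results determines the least delay needed for a given isolation.

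In this work, we construct a device that is one-way across the whole band and prove that no passive device of the same quality is faster. The proof continues the scattering matrix to energies outside the band, as is done for lossless finite graphs in Ref. [13]. Passivity at those energies links the forward and backward amplitudes, even with arbitrary loss. All results are analytical, and the proofs are in the Supplemental Materials.

*Passive devices on a lattice:—* We set $\hbar=1$ and take two semi-infinite leads with sites $n\ge1$, hopping $-t$, and dispersion $E=-2t\cos k$ for $0<k<\pi$. A device couples to the two end sites. Eliminating it leaves a $2\times2$ self-energy $\Sigma(E)$, which includes any direct bond and on-site energies. We call the device *passive* if, for $\operatorname{Im}E>0$, $\Sigma$ is analytic and $\operatorname{Im}\Sigma\equiv(\Sigma-\Sigma^\dagger)/2i\le0$. This covers every static linear network without gain, finite or infinite, with Markovian or structured reservoirs.

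Let $z=e^{ik}$ and $\sigma=-\Sigma/t$. Scattering states have the form $\psi_n=z^{1/2-n}u+z^{n-1/2}Su$, where $u\in\mathbb C^2$ and

$$S=(1-z\sigma)^{-1}(\sigma-z)=\begin{pmatrix}a&g\\ f&d\end{pmatrix}.\tag{1}$$

The transmissions are $T_\to=|f|^2$ and $T_\leftarrow=|g|^2$, and the forward Wigner delay is $\tau=d\arg f/dE$. An ordinary bond between the leads has $f=1$ and $\tau=0$.

Up to the flux convention, the ring of Ref. [4] has

$$\Sigma=-t'X+\frac{VV^\dagger}{E+i\gamma},\qquad V=t\begin{pmatrix}1\\-e^{i\phi}\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

For $t'=\gamma=t$ and $\phi=\pi/2$ it is perfect at $E=0$. Elsewhere, $g/f=\sigma_{12}/\sigma_{21}$ gives $T_\leftarrow/T_\to=E^2/(E^2+4t^2)$. The ring therefore provides 40 dB of isolation on only about 1% of the band.

*One-way transport across the whole band:—* We replace the lossy vertex by a continuum of vertices with energies $\varepsilon=-2t\cos q$. Each forms a ring with the same base bond. For any $0<B<1$, set $\nu_0=\pi^{-1}\ln(1/B)$ and

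$$\Sigma=-t\sqrt B\,X+\int_{-2t}^{2t}\frac{V(\varepsilon)V(\varepsilon)^\dagger}{E-\varepsilon}\,d\varepsilon,\qquad V(\varepsilon)=\sqrt{J}\begin{pmatrix}1\\-e^{i\phi}\end{pmatrix},\tag{2}$$

$$J=\frac t\pi\,\frac{(1-B^2)\sin q}{1-2B\cos2q+B^2},\qquad \phi=q+\nu_0\ln\tan\frac q2 .$$

The central ring keeps the flux $\pi/2$, and the others are graded around it. At every energy in the band, this bundle has

$$a=d=0,\qquad f=\Big(\tan\frac k2\Big)^{i\nu_0},\qquad g=B\Big(\tan\frac k2\Big)^{-i\nu_0}.\tag{3}$$

It is reflectionless, with $T_\to=1$ and $T_\leftarrow=B^2$. The forward wave has amplitudes proportional to $(1,e^{i\phi})$ on the end sites, so it is dark to the vertex with which it is resonant. The delay is

$$\tau=\frac{t\,\ln(1/T_\leftarrow)}{\pi(4t^2-E^2)}.\tag{4}$$

Finite bundles of dissipative rings reproduce Eqs. (3) and (4) to any accuracy on any closed part of the open band.

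*Speed limit:—* It is convenient to use the variables

$$x=\ln\tan\frac k2=\operatorname{artanh}\frac E{2t},\qquad \nu=\frac{d\arg f}{dx}=\frac{4t^2-E^2}{2t}\,\tau .$$

The window $I$ is either a finite interval $(x_1,x_2)$ or the whole band, $I=\mathbb R$. We assume that $S$ is analytic across $I$, as it is for every finite network. Define

$$\omega(x)=\frac14\int_I\operatorname{sech}^2\frac{x-x'}2\,dx'=\frac12\Big[\tanh\frac{x-x_1}2+\tanh\frac{x_2-x}2\Big],$$

so that $\omega=1$ for the whole band.

**(I)** *If a passive device has $T_\to=1$ on $I$, then at every point of $I$*

$$\nu(x)\ge\frac1{8\pi}\int_I\ln\frac1{T_\leftarrow(x')}\,\operatorname{sech}^2\frac{x-x'}2\,dx'.\tag{5}$$

*In particular, $T_\leftarrow\le B^2$ on $I$ implies $\nu\ge\nu_0\,\omega$. For $0<B<1$, one passive device attains this value at all points of $I$. No passive device has $T_\to=1$ and $T_\leftarrow=0$ on an interval.*

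Equation (5) resembles Bode's gain-phase relation [8], but it ties the *forward* phase to the *backward* attenuation. For the whole band it shows that Eq. (4) is the least possible delay at each energy. For a window $|E|<W$, the least mean delay is

$$\frac1{2W}\int_{-W}^W\tau\,dE=\frac{\ln(1/B^2)}{4\pi W}\,\ln\frac1{1-W^2/4t^2}.$$

This vanishes as $W\to0$, so isolation at a single energy is not constrained.

*Impact of the forward loss:—* We now allow $T_\to<1$. For amplitudes $0\le B\le A\le1$ with $A>0$, define

$$r(A,B)=\frac{\sqrt{(1-A)(1+B)}+\sqrt{1-A+B}}{A},\qquad \nu_*(A,B)=\frac2\pi\ln\frac1r .\tag{6}$$

The function $\nu_*$ increases with $A$, decreases with $B$, and equals $\nu_0$ at $A=1$. Narrow features in $|f|$ can now lower the delay locally, so we average it with a weight $K$.

**(II)** *Let a passive device have $|f|\ge A>0$ and $|f|\ge|g|$ on $I$. For every smooth $K(x)\ge0$ with compact support in $I$,*

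$$\int K\tau\,dE=\int K\nu\,dx\ \ge\ \frac14\int dx\,K(x)\int_I\nu_*\big(|f(x')|,|g(x')|\big)\operatorname{sech}^2\frac{x-x'}2\,dx'-R,\tag{7}$$

$$R=\pi\|K'\|_1+\frac\pi4\ln\frac1A\,\|K''\|_1+\frac{2\ln2}\pi\int K(1-\omega)\,dx .$$

*If also $|g|\le B\le A$ on $I$, the right side of Eq. (7) is at least $\nu_*(A,B)\int K\omega\,dx-R$.*

**(III)** *Let $A>B$ and $0<r(A,B)\le1$. There is a passive device with $|f|=A$ and $|g|=B$ on $I$ whose delay is $\nu=\nu_*(A,B)\,\omega+\Delta$. Here $\Delta=0$ if $A=1$ or $I=\mathbb R$. Otherwise*

$$\Delta=\frac{\ln2}\pi\big[\operatorname{csch}(x-x_1)+\operatorname{csch}(x_2-x)\big].$$

*On closed parts of $I$, this device is a limit of finite bundles of dissipative AB rings.*

For $I=\mathbb R$, use the weight $K(x/\ell)/\ell$ in (II) and let $\ell\to\infty$. Then $R\to0$. For $A,B$ as in (III), we obtain the exact whole-band trade-off

$$\boxed{\ \min_{\substack{\text{passive devices}\\ T_\to\ge A^2,\ T_\leftarrow\le B^2}}\ \ \sup_{|E|<2t}\ \frac{4t^2-E^2}{2t}\,\tau(E)=\nu_*(A,B)\ }\tag{8}$$

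Thus exact isolation, $B=0$, is possible across the band if some forward loss is accepted. It costs $\nu_*=\frac2\pi\ln\big[A/(2\sqrt{1-A})\big]$.

On a finite window, (II) and (III) give the least weighted delay as $\nu_*\int K\omega\,dx+O(1)$. The error is uniform in $A$ and $B$, because $r\le1$ forces $A\ge2\sqrt2-2$. At fixed $B>0$ this error tends to zero as $A\to1$, so the exact bound (I) is stable against small forward loss.

The trade-off also limits devices without delay. If $\tau\le0$ throughout the band, then

$$\inf_{|E|<2t}\,(T_\to-T_\leftarrow)\le\frac4{3\sqrt3}\approx0.77,\tag{9}$$

and a device with $\tau\equiv0$ attains this value.

*Discussions and outlook:—* For the hopping rate $t=h\times1.25$ kHz of Ref. [4], full forward transmission with 40 dB of isolation across the band requires a delay of $0.73\,\hbar/t\approx93\ \mu$s at the band center. Stronger couplings inside the device cannot shorten it.

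Periodic driving does not avoid the bounds either. Eliminating all other harmonics in Sambe space [14] leaves a passive self-energy, so (I) and (II) hold for the elastic amplitudes. They also hold for free particles on two half-lines, with $x=\ln k$ and $\nu=2E\tau$. A passive matter-wave diode with $T_\to=1$ and backward transmission at most $T_\leftarrow$ at all energies therefore obeys

$$\tau\ge\frac{\hbar}{4\pi E}\ln\frac1{T_\leftarrow}.$$

Gain does avoid the bounds. The choice $\sigma=z+(1-z^2)S$ with constant $f=1$ and $a=d=g=0$ is a perfect diode without delay. It amplifies only at energies outside the band.

Our results concern linear, single-particle transport. We have not optimized the number of rings in a finite bundle. For a finite window with $A<1$, we have determined the optimum only up to the additive term above, which can be significant at moderate isolation.

*Conclusion:—* Grading the flux over a bundle of AB rings extends lossless one-way transport from one energy to the whole band. The necessary delay grows logarithmically with the isolation, with a coefficient fixed by the leads alone. No passive linear device with the same performance is faster than the bundle.

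---

# Supplemental Materials

Here we derive the passivity condition, prove the two lower bounds, and construct the optimal devices and their AB-ring realizations.

We use three standard facts about a bounded analytic function $h$ in a strip [15]:

- It has nontangential boundary values almost everywhere.
- It vanishes identically if these values vanish on a set of positive measure.
- $\ln|h|$ is at most the Poisson integral of its boundary values.

## Passivity condition

Write $s=\tan(k/2)=e^\zeta$ with $\zeta=x+iy$. Then $E=2t\tanh\zeta$ and $z=(1+is)/(1-is)$. The strip $0<y<\pi/2$ maps conformally onto $\operatorname{Im}E>0$ and onto the upper half of the disk $|z|<1$. Its lower edge is the band. Its upper edge consists of the real energies outside the band, where $z$ is real.

In the strip $\operatorname{Im}(z^{-1}-\sigma)<0$, so $1-z\sigma$ is invertible and $S$ is analytic. The equation on the end sites is $\psi_0=\sigma\psi_1$, that is, $z+S=\sigma(1+zS)$. This gives Eq. (1) and the identity

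$$(1+zS)^\dagger(\operatorname{Im}\sigma)(1+zS)=\operatorname{Im}z\,(1-S^\dagger S)+(1-|z|^2)\operatorname{Im}S.\tag{S1}$$

Since $(1-|z|^2)/\operatorname{Im}z=2\tan y$, passivity implies

$$1-S^\dagger S+2\tan y\,\operatorname{Im}S\ge0,\qquad\text{equivalently}\qquad\|S-i\tan y\|\le\sec y.\tag{S2}$$

Hence $S$ is bounded in every strip $0<y\le y_0<\pi/2$, and $\|S\|\le1$ on the band.

The lower bounds use only Eq. (S2). For free particles on two half-lines, passivity means $-\psi'(0)=\sigma\psi(0)$ with $\operatorname{Im}\sigma\ge0$. Inserting $\psi(0)=(1+S)u$ and $-\psi'(0)=ik(1-S)u$ gives Eq. (S2) again, now with $k=e^\zeta$.

The Cauchy-Riemann equations give $\nu=-\partial_y\ln|f|$ on $I$. So if a harmonic function $H\ge\ln|f|$ agrees with $\ln|f|$ on an open subinterval of $I$, then on that subinterval

$$\nu\ge-\partial_yH(x,0).\tag{S3}$$

## Bound at full forward transmission

Suppose $|f|=1$ on $I$. Since $\|S\|\le1$, both $a$ and $d$ vanish on $I$, and hence everywhere. Equation (S2) then gives

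$$|f|,|g|\le1,\qquad \tan^2y\,|f-\bar g|^2\le(1-|f|^2)(1-|g|^2).$$

Thus $f-\bar g\to0$ uniformly as $y\to\pi/2$. The imaginary parts of $f+g$ and $i(f-g)$ therefore vanish on the upper edge. By Schwarz reflection, $f$ extends analytically to $0<y<\pi$, with

$$f(\zeta)=\overline{g(\bar\zeta+i\pi)}\qquad(\pi/2<y<\pi).$$

The extension has $|f|\le1$, and its modulus on $y=\pi$ is $|g(x)|$. The Poisson inequality in this doubled strip gives

$$\ln\frac1{|f(x+iy)|}\ge\frac1{2\pi}\int_I\frac{\sin y}{\cosh(x-x')+\cos y}\,\ln\frac1{|g(x')|}\,dx'.\tag{S4}$$

Divide by $y$ and let $y\to0$ with $x\in I$. The left side tends to $\nu(x)$, and Fatou's lemma gives Eq. (5).

If $g=0$ on $I$, the extended $f$ vanishes on a boundary interval. Then $f\equiv0$, contradicting $|f|=1$. The attainment claim in (I) is the case $A=1$ of (III).

## Bound with forward loss

**Step 1: an inequality for contractions.** Let $\|S\|\le1$ and, within this step, write $A=|f|$ and $B=|g|$ with $A\ge B$. Define

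$$\alpha^2=(1-A)(1+B),\qquad b_*^2=\alpha^2+AB=1-A+B,\qquad p=|ad|.$$

The condition $\det(1-S^\dagger S)\ge0$ reads $\operatorname{Tr}S^\dagger S\le1+|\det S|^2$. With $|\det S|\le p+AB$, it gives

$$4p\le(|a|+|d|)^2\le(1+p+AB)^2-(A+B)^2.\tag{S5}$$

Comparing the outer terms gives $(p-p_-)(p-p_+)\ge0$, where $p_-=\alpha^2\le p_+=(1+A)(1-B)$. The columns of $S$ have norm at most one, so $p\le\sqrt{(1-A^2)(1-B^2)}=\sqrt{p_-p_+}$. Hence $p\le\alpha^2$, and Eq. (S5) gives $|a|+|d|\le2\alpha$.

For $b>0$ it follows that

$$M_b\equiv(|a|+b)(|d|+b)+|fg|\le b^2+2\alpha b+b_*^2.$$

In particular, for $\delta>0$,

$$\frac{M_b}{2b|f|}\le r(|f|,|g|)+\frac\delta{|f|}\qquad\text{at }b=b_*+\delta.\tag{S6}$$

Since $\alpha,b_*\le1$, we also have $M_1\le4$. By symmetry in $f$ and $g$, this last bound holds for every contraction.

**Step 2: regularization.** For small $\eta>0$, define

$$S_\eta(\zeta)=\frac{S\big(i\eta+(1-4\eta/\pi)\zeta\big)+i\tan(\eta/2)}{\sec\eta+\tan\eta+\tan(\eta/2)}.$$

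By Eq. (S2), $S_\eta$ is analytic and bounded on a slightly wider strip. It obeys $\|S_\eta\|\le1$ on $y=0$ and $\operatorname{Im}S_\eta\ge0$ on $y=\pi/2$.

As $\eta\to0$, it converges to $S$ almost everywhere on the band. On compact subsets of $I$ it converges uniformly, together with its derivative. Steps 3 and 4 apply to $S_\eta$, and we drop the subscript there.

We write $\xi$ for the Fourier variable, with $\partial_x\to i\xi$. The following kernels are needed.

| Kernel | Fourier multiplier | Integral |
|---|---|---|
| $C=\pi^{-1}\operatorname{sech}x$ | $1/\cosh(\pi\xi/2)$ | $1$ |
| $P=\pi^{-1}\operatorname{sech}^2x$ | $\xi/\sinh(\pi\xi/2)$ | $2/\pi$ |
| $C*P=(2\pi)^{-1}\operatorname{sech}^2(x/2)$ | $2\xi/\sinh\pi\xi$ | $2/\pi$ |
| $L=\pi^{-1}\ln\coth(\lvert x\rvert/2)$ | $\tanh(\pi\xi/2)/\xi$ | $\pi/2$ |

**Step 3: the forward amplitude outside the band.** Let $b(x)>0$ be measurable, bounded, and bounded away from zero. Choose a zero-free analytic function $\beta$ in $0<y<\pi$ such that $\ln|\beta|$ is the Poisson integral of $\ln b$ placed on both edges. By symmetry we may take $\beta>0$ on $y=\pi/2$, where $\ln\beta=C*\ln b$.

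Set $Y=1-iS/\beta$ and $D=\det Y$. On $y=\pi/2$ we have $(Y+Y^\dagger)/2\ge1$, which is equivalent to $\|2Y^{-1}-1\|\le1$. The lower-left entry of $2Y^{-1}-1$ is $2if/(\beta D)$. Therefore

$$\ln|f|\le m\equiv\ln(\beta|D|/2)\qquad\text{on }y=\pi/2.\tag{S7}$$

On this line both eigenvalues of $Y$ have real part at least one. So $|D|\ge1$, and $\vartheta=\arg D$ is a Lipschitz function with $|\vartheta|<\pi$. The function

$$\Psi(\zeta)=\frac i\pi\int\vartheta(x')\operatorname{sech}(\zeta-x')\,dx'$$

is bounded and analytic in the strip, continuous up to its edges, and purely imaginary on $y=0$. On $y=\pi/2$ it has $\operatorname{Im}\Psi=\vartheta$ and $\operatorname{Re}\Psi=-L*\vartheta'$.

Consequently $De^{-\Psi}$ is real on $y=\pi/2$ and reflects to a bounded analytic function in $0<y<\pi$. On both edges its modulus is $|D(x)|\le M_b/b^2$. The Poisson inequality on the middle line now gives

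$$m\le C*\ln\frac{M_b}{2b}-L*\vartheta'.\tag{S8}$$

**Step 4: the delay.** Let $I_0\subset I$ be a compact interval whose interior contains the support of $K$. Let $H$ be the bounded harmonic function in $0<y<\pi/2$ that equals $\ln|f|$ on $I_0$, zero on the rest of the band, and $m$ on the upper edge.

By Eq. (S7) and the maximum principle, $H\ge\ln|f|$. Solving for $H$ by Fourier transformation and using Eq. (S3), we find

$$\int K\nu\ge\int_{I_0}(\Lambda K)\ln|f|-\int(P*K)\,m,$$

where $\Lambda$ has the multiplier $\xi\coth(\pi\xi/2)$.

The table shows that $P*L=C$. Hence

$$\Big|\int(P*K)(L*\vartheta')\Big|=\Big|\int(C*K')\,\vartheta\Big|\le\pi\|K'\|_1.$$

With $K_2=C*P*K\ge0$, Eq. (S8) gives

$$\int K\nu\ge\int_{I_0}(\Lambda K)\ln|f|-\int K_2\ln\frac{M_b}{2b}-\pi\|K'\|_1.\tag{S9}$$

**Step 5: removal of the regularization.** Keep $b$ fixed and let $\eta\to0$. Since $M_b$ is bounded above and away from zero, dominated convergence gives Eq. (S9) for the original $S$. As $A\le|f|\le1$ on $I$, we may then let $I_0$ increase to $I$.

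Choose $b=1$ outside $I$ and $b=b_*(x)+\delta$ inside. Apply Eq. (S6) inside and $M_1\le4$ outside, and let $\delta\to0$ by monotone convergence. The result is

$$\int K\nu\ge\int_IK_2\ln\frac1{r(|f|,|g|)}+\int_I(\Lambda K-K_2)\ln|f|-\ln2\int_{\mathbb R\setminus I}K_2-\pi\|K'\|_1.$$

The first term is the double integral in Eq. (7). The third equals $-(2\ln2/\pi)\int K(1-\omega)$.

For the second term, the identity

$$\xi\coth(\pi\xi/2)-2\xi/\sinh\pi\xi=\xi\tanh(\pi\xi/2)$$

gives $\Lambda K-K_2=-L*K''$. This function has zero integral, so its positive part has integral at most $(\pi/4)\|K''\|_1$. Since $-\ln(1/A)\le\ln|f|\le0$ on $I$, the term is at least $-(\pi/4)\ln(1/A)\|K''\|_1$. This proves (II).

## Optimal devices

Fix $A>B$ with $0<r\le1$, and define $\alpha$ and $b_*$ as in Step 1. Then

$$Ar=b_*+\alpha,\qquad B/r=b_*-\alpha.$$

Thus $Ar^2-2\alpha r-B=0$, and $r\le1$ is equivalent to $A-B\ge2\alpha$.

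For $u\ge v\ge0$ and $c\ge0$, define

$$N(c;u,v)=\begin{pmatrix}ic&v\\u&ic\end{pmatrix},\qquad\|N(c;u,v)\|=\frac{u-v}2+\sqrt{\frac{(u+v)^2}4+c^2}.$$

The norm formula follows from $\operatorname{Tr}N^\dagger N$ and $\det N$. It gives $\|N(\alpha;A,B)\|=1$.

Set $N_0=N(\alpha/r;A,B/r^2)$. Because $A-B/r^2=2\alpha/r$,

$$\operatorname{Im}N_0\ge0,\qquad\|N_0\|\le A+\alpha/r\le\tfrac32,\qquad r\|N_0\|=\alpha+\sqrt{b_*^2+\alpha^2}\le1.\tag{S10}$$

The last inequality is again $A-B\ge2\alpha$. For $A=1$ we have $N_0=X$. Put $\kappa=1$ in that case and $\kappa=1/2$ otherwise, so that $\kappa\|N_0\|\le1$.

For a finite window, let $s_j=e^{x_j}$ and

$$\ell_+=\log\frac{s+s_1}{s+s_2},\qquad\ell_-=\log\frac{s-s_2}{s-s_1},$$

with imaginary parts in $[0,\pi]$. For the whole band, let $\ell_+=\zeta$ and $\ell_-=i\pi-\zeta$. In both cases $w=\operatorname{Im}(\ell_++\ell_-)/\pi$ lies in $[0,1]$. Define

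$$S=\chi\begin{pmatrix}i(\alpha/r)\rho&(B/r^2)e^{i\nu_*\ell_-}\\ Ae^{i\nu_*\ell_+}&i(\alpha/r)\rho\end{pmatrix},\tag{S11}$$

$$\rho=e^{i\nu_*(\ell_++\ell_-)/2},\qquad\chi=\kappa\,e^{i(\ln\kappa)(\ell_++\ell_-)/\pi}.$$

This function is bounded and analytic in the strip, with $|\rho|=r^w$ and $|\chi|=\kappa^{1-w}$. Up to conjugation by a diagonal unitary matrix, its boundary values are as follows.

- On $I$, where $\operatorname{Im}\ell_+=0$ and $\operatorname{Im}\ell_-=\pi$, it is a phase times $N(\alpha;A,B)$.
- On the rest of the band, where both $\ell_\pm$ are real, it is a phase times $\kappa N_0$.
- On $y=\pi/2$, where $\ell_-=-\overline{\ell_+}$, it is $\kappa^{1-w}r^wN_0$.

By Eq. (S10), $\|S\|\le1$ on both edges and hence inside. Moreover, $\operatorname{Im}S\ge0$ on the upper edge.

For $0<\lambda<1$, the function $\sigma_\lambda=(z+\lambda S)(1+\lambda zS)^{-1}$ is therefore bounded and analytic. Equation (S1), applied to $\lambda S$, shows that $\operatorname{Im}\sigma_\lambda\ge0$ on both edges and hence inside. Letting $\lambda\to1$ gives a passive self-energy whose scattering matrix is Eq. (S11).

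On $I$, direct differentiation gives $\partial_x\ell_+=\omega$. For a finite window it also gives

$$\partial_x\operatorname{Re}(\ell_++\ell_-)=-\operatorname{csch}(x-x_1)-\operatorname{csch}(x_2-x),$$

while $\chi=1$ for the whole band. These yield the delay stated in (III).

To prove Eq. (9), put $u=A-B$ and $v=A+B$ for arbitrary $A\ge B$ with $A>0$. Then $4\alpha^2=(2-u)^2-v^2$, and $r\ge1$ is equivalent to $v^2\le4(1-u)$. In that case

$$A^2-B^2=uv\le2u\sqrt{1-u}\le\frac4{3\sqrt3}.$$

Suppose the contrast exceeds this value by a fixed margin throughout the band. By compactness, $\nu_*(|f|,|g|)$ then has a positive lower bound. Equation (7) with widening weights forces $\nu>0$ somewhere, which proves Eq. (9). Equality holds for the device (III) with $u=2/3$ and $v=2/\sqrt3$, which has $r=1$.

## Realization by AB rings

For $A=1$ and the whole band, Eq. (S11) reduces to Eq. (3). Then $S^2=B$, and

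$$\sigma=\frac{z(1-B)+(1-z^2)S}{1-Bz^2}.$$

This function is bounded, continuous up to the boundary of the half-disk, and Hermitian for real $z$. At $E=\infty$, where $z=0$ and $s=i$, it equals $\sqrt B\,X$.

On the band, $1-S^\dagger S=\operatorname{diag}(0,1-B^2)$ and $(1+zS)^{-1}=(1-zS)/(1-Bz^2)$. Equation (S1) then gives

$$\operatorname{Im}\sigma=\frac{(1-B^2)\sin k}{|1-Bz^2|^2}\begin{pmatrix}1&-\overline{zf}\\-zf&1\end{pmatrix}.$$

Inserting this into the Cauchy representation

$$\Sigma(E)=\Sigma(\infty)+\frac t\pi\int_{-2t}^{2t}\frac{\operatorname{Im}\sigma(\varepsilon)}{E-\varepsilon}\,d\varepsilon$$

yields Eq. (2), with $e^{i\phi}=zf$.

For every device in (III), the eigenvalues of $S$ on $I$ have modulus $b_*<1$. Hence $\Sigma$ is analytic across $I$, and $1-z\sigma=(1-z^2)(1+zS)^{-1}$ is invertible there. Since $\Sigma$ is bounded at large $E$, the matrix Herglotz representation [16] has no linear term:

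$$\Sigma(E)=h+\int\Big[\frac1{E-\varepsilon}+\frac\varepsilon{t^2+\varepsilon^2}\Big]d\mu(\varepsilon).$$

Here $h$ is Hermitian, and $\mu$ is a positive $2\times2$ matrix measure with $\int\operatorname{Tr}d\mu/(t^2+\varepsilon^2)<\infty$.

Truncate $\mu$ to $|\varepsilon|\le\varepsilon_0$, replace $E$ by $E+i\gamma$, and approximate the integral by a Riemann sum. Splitting each matrix weight into rank-one terms gives

$$h'+\sum_j\frac{V_jV_j^\dagger}{E-\varepsilon_j+i\gamma},\qquad h'=h'^\dagger.$$

This is a finite bundle of dissipative rings on a common base. Now refine the sum, then let $\gamma\to0$, and finally let $\varepsilon_0\to\infty$. The self-energy and its derivative converge uniformly on compact subsets of $I$, and so do $S$ and $\tau$. This completes the proof of (III).

## Stability against small forward loss

Fix $0<B<1$. Let passive devices $S_n$ satisfy $|f_n|\ge A_n\to1$ and $|g_n|\le B$ on $I$. We show that

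$$\liminf_n\int K\nu_n\ge\nu_0\int K\omega.$$

Pass to a subsequence that realizes the lower limit. By Eq. (S2), a further subsequence converges locally uniformly in the strip to a function $S$ obeying Eq. (S2).

On $I$ we have $|a_n|^2,|d_n|^2\le1-A_n^2$. The Poisson inequality in $0<y<\pi/4$, where $\|S_n\|\le1+\sqrt2$, therefore gives $a=d=0$ in the limit. The same inequality gives $|g|\le B$ on $I$. These are the only inputs needed for Eq. (S4), so $|f|\le|F|$ with $F=e^{i\nu_0\ell_+}$.

Now apply Eq. (S3) to $f_n$ in $0<y<\pi/4$. Use the harmonic function with boundary values $\ln|f_n|$ on $I_0$, zero on the rest of the band, and $\ln\max(|f_n|,|F|)$ on $y=\pi/4$.

These boundary values are uniformly bounded and converge pointwise to those of $\ln|F|$. By dominated convergence, the resulting lower bound on $\int K\nu_n$ tends to

$$-\int K\,\partial_y\ln|F|(x,0)\,dx=\nu_0\int K\omega\,dx,$$

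as claimed.
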